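# The exact rate of FISTA under quadratic growth: exponent six, even for the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proximal gradient method converges linearly under quadratic growth, and hence on every Lasso problem. FISTA converges linearly under strong convexity. We show that FISTA need not converge linearly under quadratic growth, and we determine its exact worst-case exponent. Its objective gap is always $o(k^{-6})$. For every $\varepsilon>0$ there is a Lasso problem with four measurements and six unknowns on which FISTA, started at zero with step $1/L$, has gap at least $k^{-6-\varepsilon}$ infinitely often. For momentum $k/(k+\alpha)$ the exact exponent is $2\alpha$, for every $\alpha>1$. The best previous exponent was $2\alpha/3$, for $\alpha\ge 3+3/\sqrt2$.

## 1. The problem and the results

Let $F=f+g$ on a real Hilbert space. Here $f$ is convex with $L$-Lipschitz gradient, and $g$ is proper, closed and convex. Assume that $X^*=\operatorname{argmin}F$ is nonempty, and let $F^*=\min F$. For $0<s\le 1/L$ and $x_{-1}=x_0$, consider

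$$y_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=\operatorname{prox}_{sg}\big(y_k-s\nabla f(y_k)\big).\tag{1}$$

Write $\delta_k=F(x_k)-F^*$ and $v_k=x_k-x_{k-1}$. For $k\ge2$ put

$$p_k=\prod_{j=2}^{k-1}\beta_j,\qquad S_k=\sum_{j>k}p_j .$$

Throughout, we fix a momentum schedule satisfying

$$0\le\beta_k\le1,\qquad \beta_k>0\ \ (k\ge2),\qquad \beta_k\to1,\qquad \textstyle\sum_k p_k<\infty.$$

For each fixed $i$, these conditions give

$$p_{k+i}/p_k\to1,\qquad p_k/S_k\to0,\qquad S_{k+i}/S_k\to1.\tag{2}$$

The schedules $\beta_k=1-\alpha/k+O(k^{-2})$ with $\alpha>1$ have $p_k\asymp k^{-\alpha}$ and $S_k\asymp k^{1-\alpha}$. The original FISTA [1] has $t_1=1$, $t_{k+1}^2-t_{k+1}=t_k^2$ and $\beta_k=(t_k-1)/t_{k+1}$. For it, $p_k=t_2/(t_{k-1}^2t_k)\asymp k^{-3}$ and $S_k\asymp k^{-2}$.

We say that $F$ has *quadratic growth* if for every $E>0$ there is $\mu>0$ such that

$$F(x)-F^*\ge\tfrac\mu2\operatorname{dist}(x,X^*)^2\quad\text{whenever }F(x)\le F^*+E.\tag{QG}$$

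By convexity, it suffices to have the inequality within some fixed distance of $X^*$. This is the growth form of the Luo–Tseng error bound [8]. Every Lasso objective $\frac12\|Ax-b\|^2+\Lambda\|x\|_1$ satisfies it [9].

### Best previous results

- Li, Shi and Yuan [2] and Bao, Chen and Li [3] proved that FISTA converges linearly under strong convexity, without knowledge of the modulus.
- Wen, Chen and Pong [4] proved linear convergence of (1) under the error bound when $\sup_k\beta_k<1$. This covers FISTA with fixed restarts, but not FISTA itself.
- For the Lasso, Tao, Boley and Zhang [5] proved local linear convergence of FISTA when the solution is unique and strictly complementary. Johnstone and Moulin [6] analysed the Chambolle–Dossal variant under strict complementarity.
- Under quadratic growth without uniqueness, the best rate I know is due to Aujol, Dossal, Labarrière and Rondepierre [7, Theorem 3]. For coercive $F$, $s=1/L$ and $\beta_k=k/(k+\alpha)$ with $\alpha\ge3+3/\sqrt2$, they prove $\delta_k=O(k^{-2\alpha/3})$, $\|v_k\|=O(k^{-\alpha/3})$ and strong convergence. The original FISTA is not covered.
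- Without a growth condition, the FISTA iterates converge weakly [10, 11], but not always strongly [12].

These results leave open whether FISTA converges linearly under (QG), or even on every Lasso problem, and what its rate is otherwise. We answer these questions.

### New results

**Theorem 1 (upper bound).** Under (QG),

$$\sum_k\delta_k/p_k^2<\infty,\qquad \|v_k\|=O(p_k).$$

The iterates have finite length and converge strongly to some $\bar x\in X^*$, with $\|x_k-\bar x\|=O(S_k)$. For FISTA, $\delta_k=o(k^{-6})$ and $\|x_k-\bar x\|=O(k^{-2})$.

**Theorem 2 (matching lower bounds).** Let $\varepsilon>0$.

(a) There are $A\in\mathbb R^{4\times6}$ with $AA^\top=I$ and $b\in\mathbb R^4$ such that (1), with $f=\frac12\|A\,\cdot-b\|^2$, $g=\|\cdot\|_1$, $x_0=0$ and $s=1/L=1$, satisfies

$$\limsup_{k\to\infty}\frac{\delta_k}{p_k^2S_k^{\varepsilon}}=\infty.\tag{3}$$

(b) For any $L>0$ and $0<s\le1/L$, (3) also holds for $g=0$, some convex $L$-smooth piecewise quadratic $f$ on $\mathbb R^2$ satisfying (QG), and some $x_0$.

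(c) Let $f=\frac14\operatorname{dist}\big(\cdot,\prod_{j\ge1}[0,2^{-j}]\big)^2$ on $\ell^2$, $g=0$ and $s=1$. For every positive sequence $\varepsilon_k\to0$ there is $x_0$ such that $\delta_k\ge\varepsilon_kp_k^2$ infinitely often.

By (2), statement (3) rules out linear convergence for every schedule considered here. When $p_k\asymp k^{-\alpha}$, Theorems 1 and 2 show that the worst-case exponent is exactly $2\alpha$, both for the class (QG) and for the Lasso.

The Lasso data are specially selected, and (3) concerns a subsequence. I do not claim that this behaviour is typical for the Lasso. For general (QG) problems, however, the failure is stable.

**Theorem 3 (stable failure).** There are a convex function $F=f+g$ on $\mathbb R^2$ satisfying (QG) and a nonempty open set of initial points for which (1), with $s=1$, has $\delta_k\asymp p_k^4$ for all large $k$.

Finally, linear convergence of the values can fail only at the relative boundary of $X^*$.

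**Theorem 4.** Assume (QG). If $X^*$ coincides with a closed affine subspace near $\bar x=\lim x_k$, then $\delta_k\to0$ R-linearly.

In particular, FISTA converges linearly on every Lasso problem with a unique solution, without strict complementarity.

### Method

The key idea comes from [2]. One gives the kinetic energy an iteration-dependent weight, and converts the squared gradient dissipated by each step into a multiple of the objective gap. In [2] the weight is $(k-1)^2$, and the energy refers to the unique minimizer. We use the weight $p_k^{-2}$, which cancels the friction exactly, and our energy refers to no minimizer.

The same weight gives the lower bound. The rescaled velocity $v_k/p_k$ is constant inside $X^*$, and the dissipation makes the boundary act as an inelastic wall. We construct an orbit that bounces into a corner forever. The construction is inspired by inelastic collapse in a wedge [15] and by the relaxation method for linear inequalities [14].

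Replacing $(f,g)$ by $(sf,sg)$, **we assume from now on that $s=1$ and $L\le1$.** We write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$, entrywise for vectors.

## 2. Upper bounds

Let $Ty=\operatorname{prox}_g(y-\nabla f(y))$. We use a refined descent inequality that remains strict at the step $1/L$; compare [16].

**Lemma 5.** Let $x^+=Ty$. There is $\xi\in\partial F(x^+)$ such that, for all $x$,

$$F(x^+)+\tfrac12\|\xi\|^2+\tfrac12\|x^+-x\|^2\le F(x)+\tfrac12\|y-x\|^2 .$$

*Proof.* The function $\psi=\frac12\|\cdot\|^2-f$ is convex with 1-Lipschitz gradient. Since $y-\nabla f(y)-x^+\in\partial g(x^+)$, the vector $\xi=\nabla\psi(y)-\nabla\psi(x^+)$ lies in $\partial F(x^+)$.

Write $D_f(a,b)=f(a)-f(b)-\langle\nabla f(b),a-b\rangle$. The standard inequality for smooth convex functions gives

$$\tfrac12\|x^+-y\|^2-D_f(x^+,y)=D_\psi(x^+,y)\ge\tfrac12\|\xi\|^2 .$$

Convexity of $f$ at $y$ and of $g$ at $x^+$ gives

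$$F(x)\ge F(x^+)-D_f(x^+,y)+\langle y-x^+,x-x^+\rangle .$$

Combine these with $2\langle y-x^+,x-x^+\rangle=\|y-x^+\|^2+\|x-x^+\|^2-\|y-x\|^2$. ∎

**Proof of Theorem 1.** Apply Lemma 5 with $y=y_k$ and $x=x_k$. It shows that $\delta_k+\frac12\|v_k\|^2$ is nonincreasing for $k\ge1$. Hence (QG) holds at all these iterates with a single $\mu$. Moreover,

$$\delta_{k+1}\le\|\xi\|\operatorname{dist}(x_{k+1},X^*)\le\|\xi\|\sqrt{2\delta_{k+1}/\mu},$$

so $\frac12\|\xi\|^2\ge q\delta_{k+1}$ with $q=\mu/4$. Therefore

$$(1+q)\delta_{k+1}+\tfrac12\|v_{k+1}\|^2\le\delta_k+\tfrac12\beta_k^2\|v_k\|^2.\tag{4}$$

Define

$$\mathcal E_k=p_k^{-2}\Big[(1+q)\delta_k+\tfrac12\|v_k\|^2\Big].$$

Dividing (4) by $p_{k+1}^2=\beta_k^2p_k^2$ gives

$$\mathcal E_{k+1}\le\mathcal E_k-(1+q-\beta_k^{-2})\,\delta_k/p_k^2 .$$

For large $k$ the coefficient in parentheses is at least $q/2$. Thus $\mathcal E_k$ is bounded and $\sum\delta_k/p_k^2<\infty$. It follows that $\|v_k\|=O(p_k)$ and $\sum_{j>k}\|v_j\|=O(S_k)$. The limit is a minimizer because $F$ is closed. ∎

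**Proof of Theorem 4.** Translate so that $\bar x=0$. Then $X^*$ agrees with a closed subspace $V$ on a closed ball of radius $2\varrho$, and $X^*\subset V$ by convexity. Let $P$ be the projector onto $V$, and let $Q=I-P$. Below, $k$ is large and $C$ denotes constants independent of $k$.

By (QG), $\|Qx_k\|^2\le C\delta_k$. Hence $\|Qy_k\|^2$ and $\|Qv_k\|^2$ are at most $C(\delta_k+\delta_{k-1})$.

Put $G_k=y_k-Ty_k$. The map $T$ is nonexpansive and fixes $X^*$. So $\|G_k\|\le2\|Qy_k\|$, and $\langle G_k,y_k-z\rangle\ge0$ for all $z\in X^*$. Taking $z=Py_k+\varrho e$ with $e\in V$, $\|e\|\le1$, gives

$$\varrho\|PG_k\|\le\langle G_k,Qy_k\rangle\le C(\delta_k+\delta_{k-1}).$$

Since $v_{k+1}=\beta_kv_k-G_k$ and $v_k\to0$,

$$\tfrac12\beta_k^2\|Pv_k\|^2-\tfrac12\|Pv_{k+1}\|^2\le\|v_k\|\,\|PG_k\|\le\tfrac q4(\delta_k+\delta_{k-1}).$$

Let $H_k=\delta_k+\frac12\|Qv_k\|^2$, so that $H_k\le C(\delta_k+\delta_{k-1})$. Then (4) yields

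$$H_{k+1}+q\delta_{k+1}\le H_k+\tfrac q4(\delta_k+\delta_{k-1}).$$

Sum from $k$ to infinity, and put $R_k=\sum_{j\ge k}\delta_j<\infty$. We obtain

$$R_{k+1}\le C(\delta_k+\delta_{k-1})=C(R_{k-1}-R_{k+1}).$$

Thus $R_{k+1}\le\frac C{1+C}R_{k-1}$, and $\delta_k\le R_k$ decays geometrically. ∎

## 3. Motion against one wall

For a sequence $(x_k)$ and $k\ge2$, define

$$w_k=v_k/p_k,\qquad z_k=x_k+S_kw_k.\tag{5}$$

The point $z_k$ is Nesterov's auxiliary point, written for a general schedule as in [13]. We have

$$x_k=z_k-S_kw_k,\qquad y_k=z_k-S_{k+1}w_k .$$

If $x_{k+1}=y_k-G_k$, then

$$w_{k+1}=w_k-\frac{G_k}{p_{k+1}},\qquad z_{k+1}=z_k-\frac{S_kG_k}{p_{k+1}}.\tag{6}$$

Call step $k$ *free* if $G_k=0$. During free steps $w$ and $z$ are constant, and the iterates move along a segment toward $z$.

For the scalar function $\frac m2a_+^2$ with $0<m<1$, iteration (1) reads

$$\hat a_k=a_k+\beta_k(a_k-a_{k-1}),\qquad a_{k+1}=\hat a_k-m(\hat a_k)_+ .\tag{7}$$

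This recursion is positively homogeneous.

**Lemma 6 (launch).** Let $a_{-1}=a_0=1$ in (7). Then $(a_k)$ is nonincreasing. There are $k_0\ge1$ and $\zeta,\omega>0$ such that $\hat a_k>0$ exactly when $k<k_0$, and

$$a_k=-\zeta+\omega S_k\qquad(k>k_0).$$

In particular, $a_k>-\zeta$ and $\hat a_k>-\zeta$ for all $k$.

*Proof.* Monotonicity follows from $a_{k+1}-a_k\le\beta_k(a_k-a_{k-1})$.

Suppose that $\hat a_k>0$ for all $k$. Then the ratios $R_k=a_k/a_{k-1}$ are positive and satisfy $R_{k+1}=(1-m)(1+\beta_k-\beta_k/R_k)$. By the AM–GM inequality,

$$R_{k+1}-R_k\le(1-m)(1+\beta_k)-2\sqrt{(1-m)\beta_k}\ \longrightarrow\ 2(1-m)-2\sqrt{1-m}<0 .$$

This contradicts positivity.

Let $k_0$ be the first index with $\hat a_{k_0}\le0$. Then $a_{k_0+1}\le0<a_{k_0}$. All later steps are free, and the constant values of $w$ and $z$ are both negative. ∎

This example also shows that the rates $O(p_k)$ and $O(S_k)$ in Theorem 1 are attained.

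For special values of $m$, the speed lost in a bounce is asymptotically independent of where the discrete steps fall relative to the wall.

**Lemma 7 (bounce).** Fix an integer $N\ge4$, and put

$$\varphi=\pi/N,\qquad m=\sin^2\varphi,\qquad\kappa=\cos^N\varphi .$$

Suppose that (7) holds from index $k$ on, with $a_k\le0<\hat a_k$. Let $W_j,Z_j$ be the variables (5) of the sequence $(a_j)$, and put $l=k+N+2$. Then $W_k>0$. For all sufficiently large $k$,

$$Z_k>0,\qquad a_l<0,\qquad a_{k+2}\ge\tfrac13p_kW_k,\qquad\max_{k-1\le j\le l}|a_j|\le C_Np_kW_k .$$

Moreover, $W_l/W_k\to-\kappa$ and $Z_l/Z_k\to-\kappa$ as $k\to\infty$. All assertions are uniform in $(a_{k-1},a_k)$.

*Proof.* The hypothesis gives $a_k>a_{k-1}$, so $W_k>0$. Rescale so that $p_kW_k=1$. Then $(a_{k-1},a_k)=(-1-t,-t)$ with $t\in[0,1]$.

The next $N+2$ terms depend continuously on $t$ and on $N+2$ momentum coefficients. By compactness, as $k\to\infty$ they approach, uniformly in $t$, the terms obtained with all coefficients equal to 1. We compute those terms, shifting $k$ to $0$.

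The solution of the linear recursion $a^\circ_{j+1}=\cos^2\varphi\,(2a^\circ_j-a^\circ_{j-1})$ with $a^\circ_{-1}=-1-t$ and $a^\circ_0=-t$ is

$$a^\circ_j=\frac{\cos^j\varphi}{\sin\varphi}\Big[(1-t)\cos\varphi\,\sin(j\varphi)+t\sin((j-1)\varphi)\Big].$$

It is nonnegative for $1\le j\le N$, so it agrees with the nonlinear recursion through index $N$. Also $a^\circ_{j+N}=-\kappa a^\circ_j$. The terms with indices $N-1,N,N+1,N+2$ are therefore

$$\kappa(1+t),\qquad\kappa t,\qquad\kappa(t-1),\qquad\kappa(t-2),$$

where the last two steps are free. Since $\cos^2\varphi\ge\frac12$,

$$a^\circ_2=\cos^2\varphi\,\big[2(1-t)\cos^2\varphi+t\big]\ge\tfrac12 .$$

This proves the bounds on $a_j$ and shows that $a_l-a_{l-1}\to-\kappa$. The assertions about $W$ and $Z$ follow from (2) and the identity $Z_j=a_j+(S_j/p_j)(a_j-a_{j-1})$. ∎

## 4. Infinitely many bounces: proof of Theorem 2(b)

### 4.1 The function

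Fix $N,m,\kappa$ as in Lemma 7. For $\lambda<1$ close to 1, set

$$\nu=\kappa/\lambda,\qquad c=\frac{\lambda+\nu}{1+\kappa}.$$

Then $1-c=(1-\lambda)(1-\nu)/(1+\kappa)$ is small and positive. Choose $\lambda$, and then a small $\eta>0$, so that $\frac12<c<1$ and

$$2\eta<\nu,\qquad4\eta<\lambda-\nu,\qquad\gamma^\varepsilon<(\lambda-2\eta)^2,\quad\text{where }\gamma=\frac{\nu+2\eta}{\lambda-2\eta}.\tag{8}$$

This is possible because $\gamma\to\kappa<1$ as $\lambda\to1$ and $\eta\to0$.

Write $c=\cos2\theta$ with $0<\theta<\pi/6$, and put $m_0=4m\sin^2\theta\in(0,1)$. The unit vectors $n_\pm=(-\sin\theta,\pm\cos\theta)$ satisfy $\langle n_+,n_-\rangle=-c$. For $x=(r,u)\in\mathbb R^2$ define

$$h(x)=\tfrac m2\langle n_+,x\rangle_+^2+\tfrac m2\langle n_-,x\rangle_+^2+\tfrac{m_0}2(r-1)_+^2 .$$

Its zero set is a thin triangle $\Delta$ with apex $0$ and base on the line $r=1$. By Hoffman's error bound for linear inequalities [17], $h$ satisfies (QG).

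Let $B$ be the $3\times2$ matrix with rows $-\sqrt m\,n_+$, $-\sqrt m\,n_-$ and $(-\sqrt{m_0},0)$. Let $\mathbf c=(0,0,\sqrt{m_0})^\top$. Then $B^\top B=\operatorname{diag}(6m\sin^2\theta,\,2m\cos^2\theta)$, and

$$h(x)=\tfrac12\|(Bx+\mathbf c)_-\|^2,\qquad B^\top\mathbf 1=0,\qquad\|B\|^2<2m\le1.\tag{9}$$

We study the iteration $x_{k+1}=y_k-\nabla h(y_k)$.

### 4.2 The effect of one bounce

Put $J=[\lambda-\eta,\lambda+\eta]$ and

$$\Phi_e(t)=\frac e{(1+e)c-t}.$$

For $e=\kappa$ we have

$$\Phi_\kappa(t)-t=\frac{(t-\lambda)(t-\nu)}{\lambda+\nu-t}.$$

Hence we can fix $0<\eta'<\min(\eta,\kappa)$ such that, whenever $|e-\kappa|\le\eta'$,

$$\Phi_e(\nu+\eta)<\nu+\eta,\qquad\Phi_e(\lambda-\eta)<\lambda-\eta,\qquad\Phi_e(\lambda+\eta)>\lambda+\eta.\tag{10}$$

For these $e$ we have $|(1+e)c-(\lambda+\nu)|\le\eta$. In particular, $\Phi_e$ is positive and increasing on $(-\infty,\lambda+\eta]$.

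Let $n$ be one of $n_\pm$, and let $n'$ be the other. Describe a pair $(w,z)$ by the four numbers

$$W=\langle n,w\rangle,\qquad Z=\langle n,z\rangle,\qquad\rho=-\frac{\langle n',w\rangle}W,\qquad\sigma=-\frac{\langle n',z\rangle}Z .$$

We say that the orbit is *aimed at $n$ at index $i$* if $x_i\in\operatorname{int}\Delta$ and $(w_i,z_i)$ satisfies

$$W>0,\qquad Z>0,\qquad-1\le\rho\le\nu+\eta .$$

**Lemma 8.** The following holds for every sufficiently large $K$, depending only on the schedule and the parameters above. Suppose that the orbit is aimed at $n$ at an index $i\ge K$, with $\sigma\in J$. Then there is a first $k\ge i$ with $\langle n,y_k\rangle>0$, and

$$S_{k+1}<Z/W,\qquad h(x_{k+2})\ge\tfrac m{18}p_k^2W^2.\tag{11}$$

At index $l=k+N+2$ the orbit is aimed at $n'$. Its new coordinates are

$$\begin{aligned}W'&=((1+e_1)c-\rho)W,&\qquad\rho'&=\Phi_{e_1}(\rho),\\ Z'&=((1+e_2)c-\sigma)Z,&\qquad\sigma'&=\Phi_{e_2}(\sigma),\end{aligned}\tag{12}$$

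for some $e_1,e_2$ within $\eta'$ of $\kappa$. Moreover, $(w_l,z_l)$ is a continuous function of $(w_i,z_i)$, and this function does not depend on $i$.

*Proof.* Write $(w,z)=(w_i,z_i)$.

*The flight.* On the segment from $x_i$ to $z$ we have $\langle n',\cdot\rangle<0$, since this holds at both ends. Also $n+n'=(-2\sin\theta,0)$ and $\langle n+n',w\rangle=(1-\rho)W>0$. So $r$ decreases along the segment and stays below 1.

The steps are therefore free as long as $\langle n,y_j\rangle=Z-S_{j+1}W\le0$. Since $S_j\to0$, the index $k$ exists. It satisfies $S_{k+1}<Z/W\le S_k$ and $\langle n,x_k\rangle\le0$.

*The bounce.* From index $k$, consider the *one-wall iteration*, which keeps only the term $\frac m2\langle n,x\rangle_+^2$ of $h$. Its normal component $a_j=\langle n,x_j\rangle$ obeys (7), and its tangential component moves freely. For large $K$, Lemma 7 gives $a_l<0$, $a_{k+2}\ge p_kW/3$, and

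$$w_l=w-(1+e_1)Wn,\qquad z_l=z-(1+e_2)Zn,$$

with $|e_1-\kappa|,|e_2-\kappa|\le\eta'$. Taking inner products with $n$ and $n'$ gives (12). By (8) and (10), $W'>0$, $Z'>0$ and $0<\rho'\le\nu+\eta$.

*The other walls stay inactive.* By (2) and (8), for large $K$,

$$\langle n',x_k\rangle=-\sigma Z+\rho S_kW\le\big[-(\lambda-\eta)S_{k+1}+(\nu+\eta)S_k\big]W\le-\eta S_kW .$$

Since $|\rho|\le1$, we have $\|w\|\le C_\theta W$. Together with Lemma 7, this puts $x_j$ and $y_j$ within distance $C_{N,\theta}\,p_kW$ of $x_k$ for $k\le j\le l$. As $p_k/S_k\to0$, all these points satisfy $\langle n',\cdot\rangle<0$ when $K$ is large.

Next, $\langle n+n',n\rangle=1-c>0$. By (6), $\langle n+n',w_j\rangle$ is nonincreasing for $k\le j\le l$. Its last value is $(1-\rho')W'>0$. Hence $r$ keeps decreasing, and all these $x_j$ and $y_j$ have $r<1$.

The one-wall iteration thus equals the true iteration through index $l$, and $x_l\in\operatorname{int}\Delta$. The second bound in (11) follows from $h(x_{k+2})\ge\frac m2a_{k+2}^2$.

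*Continuity.* Start the one-wall iteration at index $K$ with $(w_K,z_K)=(w,z)$, and run it forever. It is free before $k$, because $Z\le S_kW$. It then performs the bounce above. It is free from $l$ on, because $a_l<0$ and $a_l<a_{l-1}$. So $(w_l,z_l)$ equals its state at any index $M\ge l$.

The index $k=\min\{j\ge K:S_{j+1}<Z/W\}$ is locally bounded as a function of $(w,z)$. Locally we may therefore use a single $M$. The state at a fixed index is a continuous function of $(w,z)$. ∎

### 4.3 Starting from rest

Let $(a_k),k_0,\zeta,\omega$ be given by Lemma 6 with $m_0$ in place of $m$. Fix $K\ge k_0+2$ as in Lemma 8.

For $\sigma_1\in J$ and small $Z_1>0$, define $z=(z^r,z^u)$ by

$$\langle n_+,z\rangle=Z_1,\qquad\langle n_-,z\rangle=-\sigma_1Z_1 .$$

Put $d=(1-z^r)/\zeta>0$, and start at $x_{-1}=x_0=(1+d,z^u)$. As long as the two side walls are inactive,

$$x_k=(1+da_k,z^u),\qquad y_k=(1+d\hat a_k,z^u).$$

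As $Z_1\to0$, the finitely many such points with $k\le K$ converge to points of the open positive $r$-axis, uniformly in $\sigma_1$. Here we use $a_k,\hat a_k>-\zeta$. Fix $Z_1$ so small that they all satisfy $\langle n_\pm,\cdot\rangle<0$.

Then $x_K\in\operatorname{int}\Delta$, $z_K=z$ and $w_K=(-d\omega,0)$. So the orbit is aimed at $n_+$ at index $K$, with $\rho=-1$ and $\sigma=\sigma_1$. This state depends continuously on $\sigma_1$.

### 4.4 Selecting the orbit

Let $W_j,Z_j,\rho_j,\sigma_j$ be the coordinates before the $j$-th bounce. We construct compact intervals $J=I_1\supset I_2\supset\cdots$ of values of $\sigma_1$ such that:

- on $I_j$, the first $j$ states are defined and continuous, and $\sigma_1,\dots,\sigma_j\in J$;
- $\sigma_j(I_j)=J$.

Given $I_j$, Lemma 8 defines the next state continuously on $I_j$. By (10) and (12), $\sigma_{j+1}$ takes a value below $J$ and a value above $J$. It therefore maps some compact subinterval $I_{j+1}$ exactly onto $J$.

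Choose $\sigma_1\in\bigcap_jI_j$. The resulting orbit bounces at infinitely many indices $k_1<k_2<\cdots$. By (12),

$$W_{j+1}\ge(\lambda-2\eta)W_j,\qquad Z_{j+1}\le(\nu+2\eta)Z_j .$$

By (11), $S_{k_j+2}<Z_j/W_j\le(Z_1/W_1)\gamma^{j-1}$. Using (11) again, and then (8), we obtain for some $c_0>0$

$$\frac{h(x_{k_j+2})}{p_{k_j+2}^2\,S_{k_j+2}^\varepsilon}\ \ge\ c_0\left(\frac{(\lambda-2\eta)^2}{\gamma^\varepsilon}\right)^{j-1}\longrightarrow\infty.\tag{13}$$

For prescribed $s$ and $L$, choose $N$ with $2m\le sL$ and take $f=h/s$. By (9), $\nabla f$ is $L$-Lipschitz. This proves Theorem 2(b). ∎

## 5. The Lasso and the Hilbert cube

**Proof of Theorem 2(a).** Take the planar orbit $(x_k,y_k)$ of Section 4, say with $N=4$. It is bounded by Theorem 1. We realize it as a projection of a Lasso orbit $(X_k,Y_k)$ in $\mathbb R^6$.

*The matrix.* Let the columns of $O\in\mathbb R^{3\times2}$ be an orthonormal basis of $\mathbf 1^\perp$. Put

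$$M=O(I-B^\top B)^{1/2},\qquad U=\begin{pmatrix}B\\ M\end{pmatrix}\in\mathbb R^{6\times2}.$$

By (9), $M$ has rank 2, $U^\top U=I$ and $U^\top\mathbf 1=0$. Let the rows of $A\in\mathbb R^{4\times6}$ be an orthonormal basis of $\ker U^\top$. Then

$$AA^\top=I,\qquad A^\top A=I-UU^\top,\qquad A^\top A\mathbf 1=\mathbf 1 .$$

*The data.* Choose $\mathbf d\in\mathbb R^3$ with $M^\top\mathbf d=-x_0-B^\top\mathbf c$. Since $M^\top\mathbf 1=0$, we may add a large multiple of $\mathbf 1$ to $\mathbf d$, so that $\mathbf d\ge0$ and $\mathbf d+My_k\ge0$ for all $k$. Choose $\Lambda>0$ so that every entry of every $By_k+\mathbf c$ is at least $-2\Lambda$. Set

$$\bar X=(\mathbf c,\mathbf d)\ge0,\qquad b=A(\bar X+\Lambda\mathbf 1),\qquad F(X)=\tfrac12\|AX-b\|^2+\Lambda\|X\|_1 .$$

Expanding the square gives

$$F(X)-F(\bar X)=\tfrac12\|A(X-\bar X)\|^2+\Lambda\big(\|X\|_1-\langle\mathbf 1,X\rangle\big).\tag{14}$$

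Thus $\bar X$ is a minimizer.

*The orbit.* Start from $X_{-1}=X_0=0$. We claim that $U^\top(X_k-\bar X)=x_k$ for all $k$. For $k=-1,0$ this is the choice of $\mathbf d$. If it holds through index $k$, then $U^\top(Y_k-\bar X)=y_k$, and

$$Y_k-A^\top(AY_k-b)=\bar X+Uy_k+\Lambda\mathbf 1 .$$

Soft thresholding at level $\Lambda$ maps $t+\Lambda$ to $t_+$ whenever $t\ge-2\Lambda$. Hence

$$X_{k+1}=(\bar X+Uy_k)_+=\bar X+Uy_k+(\xi_k,0),\qquad\xi_k=(By_k+\mathbf c)_- .$$

It follows that

$$U^\top(X_{k+1}-\bar X)=y_k+B^\top\xi_k=y_k-\nabla h(y_k)=x_{k+1},$$

which proves the claim.

*The gap.* Since $X_{k+1}\ge0$ and $AU=0$, identity (14) gives

$$F(X_{k+1})-F^*=\tfrac12\big(\|\xi_k\|^2-\|B^\top\xi_k\|^2\big)\ge(1-\|B\|^2)\,h(y_k)\ge(1-\|B\|^2)\,h(x_{k+1}).$$

The last inequality holds because a unit gradient step does not increase the 1-smooth function $h$. Now (3) follows from (13).

Finally, replacing $(b,\Lambda)$ by $(b/\Lambda,1)$ divides the iterates by $\Lambda$ and the gaps by $\Lambda^2$. ∎

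**Proof of Theorem 2(c).** First consider $\frac14\operatorname{dist}(x,[0,1])^2$ on $\mathbb R$. Take $(a_k),\zeta,\omega$ from Lemma 6 with $m=\frac12$. For $t\in(0,1]$, start at $1+d$, where $d=(1+t)/\zeta$.

The orbit equals $1+da_k$ and heads toward $-t$, until the first index $k=k(t)$ with $y_k<0$. We have $k(t)\to\infty$ as $t\to0$. For small $t$, apply Lemma 7 with $N=4$ to $-x$, for which $W_k=d\omega\ge\omega/\zeta$. The endpoint 1 is inactive during this bounce, because the points involved are $O(p_k)$. So the gap at index $k+2$ is at least $\omega^2p_k^2/(36\zeta^2)$.

On $\ell^2$ the coordinates decouple. In coordinate $j$, use this orbit scaled by $2^{-j}$, with parameter $t_j$. Choose $t_j$ so small that the indices $k(t_j)$ increase and

$$\varepsilon_{k(t_j)+2}\le4^{-j}\omega^2/(36\zeta^2).$$

The initial point lies in $\ell^2$, and the claimed bound holds at every index $k(t_j)+2$. ∎

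## 6. Stable failure: proof of Theorem 3

In this example the orbit slides along a curved part of the boundary of $X^*$.

Let $D$ be the closed unit disc, and let $\bar z=(-\frac45,\frac35)$. Take $(a_k),\zeta,\omega$ from Lemma 6 with $m=\frac12$. Fix $d>0$ with $(1+\zeta)d<\frac45$, and put $r_1=-\frac45+\zeta d$. For $0<\tau<1/192$ define

$$f(r,u)=\tfrac14(r-r_1)_+^2,\qquad g=\frac{1-\tau}{2\tau}\operatorname{dist}(\cdot,D)^2 .$$

Then $\operatorname{prox}_g=(1-\tau)P_D+\tau I$, and $f$ vanishes on the open ball $\mathcal B$ of radius $\zeta d$ about $\bar z$.

The disc and the half-plane $\{r\le r_1\}$ have a common interior point. On bounded sets, the distance to their intersection is therefore at most a constant times the larger of the two distances [18]. The sublevel sets of $F$ are bounded, so (QG) holds.

Write $\chi_j=\|x_j\|^2-1$. We use the identity

$$\|y_j\|^2-1=(1+\beta_j)\chi_j-\beta_j\chi_{j-1}+\beta_j(1+\beta_j)\|v_j\|^2.\tag{15}$$

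**Step 1: a trapping region.** Suppose that $\beta_j\ge0.9$ for $j\ge i$. Put $\ell=2\|w_i\|S_{i-1}$, and suppose that

$$0<\ell<\tfrac1{10},\qquad\|x_i-\bar z\|+2\ell<\zeta d.\tag{16}$$

Suppose also that, for $j=i$,

$$|\chi_j|<\tfrac1{16}\|v_j\|^2,\qquad|\chi_{j-1}|<\tfrac14\|v_j\|^2.\tag{17}$$

We show by induction that (17) and $\frac12\le\|w_j\|/\|w_i\|\le2$ hold for all $j\ge i$.

Assume both through index $j$. Then $\sum_{n=i}^j\|v_n\|\le\ell$, so $x_j,y_j\in\mathcal B$. By (15) and (17),

$$\|v_j\|^2\le\|y_j\|^2-1\le3\|v_j\|^2.\tag{18}$$

Hence $\|x_{j+1}-y_j\|\le\|y_j\|-1\le\frac32\|v_j\|^2$. By (6),

$$\left|\frac{\|w_{j+1}\|}{\|w_j\|}-1\right|\le2\|v_j\| .$$

Multiplying these bounds gives $1-2\ell\le\|w_{j+1}\|/\|w_i\|\le\exp(2\ell)$, as required. They also give $\|v_{j+1}\|>\frac12\|v_j\|$. Therefore $|\chi_j|<\frac14\|v_{j+1}\|^2$. Since $\|x_{j+1}\|-1=\tau(\|y_j\|-1)$, we also have

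$$0<\chi_{j+1}\le\tau(\|y_j\|^2-1)\le12\tau\|v_{j+1}\|^2<\tfrac1{16}\|v_{j+1}\|^2 .$$

This completes the induction. By (18),

$$\delta_{j+1}=\tfrac12\tau(1-\tau)(\|y_j\|-1)^2\asymp\|v_j\|^4\asymp p_{j+1}^4 .$$

**Step 2: entering the region.** First take $\tau=0$ in the iteration, so that the proximal map is $P_D$. Start at $x_0=(r_1+d,\frac35+t)$, with $t>0$ small.

Until the projection first acts, $x_j=(r_1+da_j,\frac35+t)$. These points head toward $(-\frac45,\frac35+t)\notin D$, so the projection first acts at some step $k$. For $t=0$ they all lie in the interior of $D$. Hence $k\to\infty$ and $x_k\to\bar z$ as $t\to0$. For small $t$ we also have $\|w_k\|=d\omega$.

Nonexpansiveness of $P_D$ gives $\|w_{j+1}\|\le\|w_j\|$ whenever $x_j\in D$ and $y_j\in\mathcal B$. For small $t$ this applies to $j=k$ and $j=k+1$.

We have $\chi_{k+1}=0\ge\chi_k$. By (15), $\|y_{k+1}\|\ge1$, so $\chi_{k+2}=0$ as well. For $j=k,k+1$,

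$$\det(x_j,x_{j+1})=\beta_j\det(x_{j-1},x_j)/\|y_j\| .$$

The incoming line misses the origin, so these determinants are nonzero. In particular, $v_{k+2}\ne0$.

Thus, for a fixed small $t$, all hypotheses of Step 1 hold at $i=k+2$. Conditions (16) and (17) are strict inequalities involving finitely many iterates, and those iterates depend continuously on $(\tau,x_0)$. The conditions therefore persist for a fixed small $\tau>0$ and for all $x_0$ in an open set. ∎
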